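\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Partial data Borg--Levinson theorem]{The partial data Borg--Levinson theorem for critically integrable potentials on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the determination of the potential in the Dirichlet operator $-\Delta+q$, on a bounded domain $\Omega\subset\R^n$, from its eigenvalues and the normal derivatives of its eigenfunctions on an arbitrarily small open part of $\p\Omega$. We prove uniqueness for $q\in L^{n/2}(\Omega)$ when $n\ge3$, and for $q\in L^p(\Omega)$, $p>1$, when $n=2$. This is the whole range of Lebesgue spaces on which the operator is bounded from below. Neither convexity nor boundary regularity is required. The data also determine the domain, and $o(m^{1/n})$ of the first $m$ eigenpairs may be missing. The proof combines the Boundary Control method with an extension of Tataru's unique continuation theorem to potentials in $L^{n/2}$.
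\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set. Throughout the paper
\begin{equation}\label{p}
p=n/2\quad\text{if }n\ge3,\qquad p>1\quad\text{if }n=2.
\end{equation}
For a real valued $q\in L^p(\Omega)$, let $A_q$ be the self-adjoint operator in $L^2(\Omega)$ associated with the form
$$a_q(u,w)=\int_\Omega(\nabla u\cdot\nabla\bar w+qu\bar w)\,dx,\qquad u,w\in H^1_0(\Omega).$$
Let $\lambda_1\le\lambda_2\le\dots$ be its eigenvalues and $\phi_1,\phi_2,\dots$ a corresponding orthonormal basis of eigenfunctions. We define the normal derivatives by Green's formula,
$$\langle\p_\nu\phi_k,\chi\rangle=\int_\Omega\big(\nabla\phi_k\cdot\nabla\chi+(q-\lambda_k)\phi_k\chi\big)\,dx,\qquad\chi\in C_0^\infty(\R^n).$$
This distribution is supported in $\p\Omega$, and it is the usual weak normal derivative when $\Omega$ is Lipschitz. If $\gamma=\cO\cap\p\Omega$ with $\cO\subset\R^n$ open, then $\p_\nu\phi_k|_\gamma$ means its restriction to $\cO$. The boundary spectral data on $\gamma$ are
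$$\mathrm{BSD}(q,\gamma)=\big((\lambda_k,\p_\nu\phi_k|_\gamma)\big)_{k\ge1}.$$
We call $\gamma$ \emph{admissible} if it contains a limit point of $\R^n\setminus\overline\Omega$. If $\Omega$ is the interior of its closure, for instance if it is Lipschitz, then every non-empty open subset of $\p\Omega$ is admissible.

\begin{Thm}\label{t1}
Let $\Omega$ be bounded, connected and open, let $\gamma\subset\p\Omega$ be admissible, and let $q_1,q_2\in L^p(\Omega)$ be real valued. If $\mathrm{BSD}(q_1,\gamma)=\mathrm{BSD}(q_2,\gamma)$, then $q_1=q_2$.
\end{Thm}

We prove a stronger version, in which the domain is unknown away from $\gamma$ and infinitely many eigenpairs are missing.

\begin{Thm}\label{t2}
For $j=1,2$, let $\Omega_j$ be bounded, connected and open, let $q_j\in L^p(\Omega_j)$ be real valued, and let $(\lambda_{j,k},\phi_{j,k})$ be the eigenpairs of $A_{q_j}$. Let $\cO$ be an open set such that $\cO\cap\Omega_1=\cO\cap\Omega_2$ and $\gamma=\cO\cap\p\Omega_j$ is admissible. Suppose that
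\begin{equation}\label{data}
\lambda_{1,k}=\lambda_{2,k},\qquad\p_\nu\phi_{1,k}|_\gamma=\p_\nu\phi_{2,k}|_\gamma,\qquad k\notin\mathcal N,
\end{equation}
where $\mathcal N\subset\N$ satisfies $\#(\mathcal N\cap[1,m])=o(m^{1/n})$ as $m\to\infty$. Then $\Omega_1$ and $\Omega_2$ differ by a null set, $H^1_0(\Omega_1)=H^1_0(\Omega_2)$, and $q_1=q_2$ almost everywhere.
\end{Thm}

In particular $\Omega_1=\Omega_2$ if both sets are the interiors of their closures. The main new ingredient is the following unique continuation theorem.

\begin{Thm}\label{t3}
Let $q\in L^p_{\rm loc}(\R^n)$, and let $u\in H^1$ solve $(\p_t^2-\Delta+q(x))u=0$ near $(t_0,x_0)\in\R^{1+n}$. Let $\Psi$ be a real $C^1$ function with $|\p_t\Psi|<|\nabla_x\Psi|$ at $(t_0,x_0)$. If $u$ vanishes on $\{\Psi>\Psi(t_0,x_0)\}$ near $(t_0,x_0)$, then it vanishes in a neighborhood of $(t_0,x_0)$.
\end{Thm}

The range \eqref{p} cannot be enlarged. Every Lebesgue space below it contains potentials for which $a_q$ is unbounded from below, so that the data above are not defined. Examples are $-|x|^{-2-\epsilon}$ for $n\ge3$ and $-|x|^{-2}|\log|x||^{-3/2}$ for $n=2$, near $0\in\Omega$. Theorem \ref{t3} is false in these spaces, because $-\Delta u+qu=0$ then has non-trivial compactly supported solutions for suitable $q$ \cite{KT1}.

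Admissibility cannot be dropped either. Let $\Omega$ be a ball with a flat slit $\gamma$ in a hyperplane of symmetry. Then any potential and its mirror image have the same data on $\gamma$, since test functions in the ball that are odd under the reflection belong to $H^1_0(\Omega)$. On the other hand, we do not know whether the condition on $\mathcal N$ is optimal, and in particular whether any set of density zero can be omitted.

\subsection{Previous literature}
Uniqueness from data on the whole boundary is due to Nachman, Sylvester and Uhlmann \cite{NSU} and Novikov \cite{No}. Isozaki \cite{I} showed that finitely many eigenpairs can be omitted. Unbounded potentials were treated by P\"aiv\"arinta and Serov \cite{PS}, and Pohjola \cite{Po} reached $L^{n/2}$ on smooth domains. Asymptotic data for unbounded potentials are studied in \cite{BKMS} and, for the Robin problem with $q\in L^{n/2}$, in \cite{MM}. In all these results the recovery of $q$ uses the whole boundary.

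For small $\gamma$ the main tool is Belishev's Boundary Control method \cite{B}, which relies on Tataru's theorem \cite{T}. The smooth case, including unknown geometry, is treated in \cite{KKL}; see \cite{KK} for finitely many missing eigenpairs. The closest earlier result is that of Kian, Morancey and Oksanen \cite{KMO}, who proved Theorem \ref{t1} for $q_j\in L^\infty(\Omega)$ on convex $C^2$ domains. They point out that convexity can be removed in a smooth geometry. To our knowledge, no result for general unbounded potentials and arbitrary $\gamma$ was available.

Several related results have other hypotheses. In \cite{BCY} the potential is known near the boundary. Chung and Tzou \cite{CT} recover $L^{n/2}$ potentials at a fixed frequency, under geometric conditions on the measurement sets. The recent preprint \cite{O} on the Calder\'on problem with one boundary patch concerns smooth metrics. Honda and Lu \cite{HL} extend the Boundary Control method to Laplacians on certain non-smooth spaces. Feizmohammadi and Krupchyk \cite{FK} allow infinitely many missing eigenpairs on closed manifolds, using finite speed of propagation and Paley--Wiener interpolation. They assume observability of the eigenfunctions, which we do not, but they do not need them to be normalized.

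Our proofs borrow several ideas. Behrndt and Rohleder \cite{BR} showed that partial boundary data determine an elliptic operator up to unitary equivalence. We construct such an equivalence and prove that it is a constant multiple of the identity. That projections onto domains of influence generate the multiplication operators is an idea of Belishev; see \cite{BD}. Gaussian transforms in time were used for unique continuation in \cite{R,T,RZ}. The Carleman estimates there are of $L^2$ type and do not absorb a potential in $L^{n/2}$, the exponent of the elliptic theory \cite{JK,KRS}. We reach it by freezing coefficients on small cells, in the spirit of \cite{KT2,DET}, and using an embedding of Haberman \cite{H}.

\subsection{Outline}
Section 2 collects the properties of the wave equation that we need. In Section 3 we reconstruct the missing data and recover the potential locally. Section 4 completes the proof of Theorem \ref{t2}, and hence of Theorem \ref{t1}. Section 5, which does not depend on Sections 3 and 4, contains the proof of Theorem \ref{t3}. Some known auxiliary results are proved in the appendix.

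\section{Finite speed of propagation and unique continuation}

Functions on $\Omega$, including $q$, are extended by zero to $\R^n$. Write $q$ as a bounded function plus a function of small $L^p$ norm. The Sobolev inequality then gives, for each $\eta>0$,
\begin{equation}\label{form}
\int|q||u|^2\le\eta\|\nabla u\|^2+C_\eta\|u\|^2,\qquad u\in H^1(\R^n).
\end{equation}
Adding a constant to $q$ on $\Omega$ does not change $\p_\nu\phi_k$, so we assume that $a_q(u,u)\ge\frac12\|\nabla u\|^2+\|u\|^2$. Then $A=A_q\ge1$, and comparison with a cube containing $\Omega$ gives
\begin{equation}\label{weyl}
\lambda_k\ge ck^{2/n}.
\end{equation}
For $u\in D(A)$ we set $Nu=(-\Delta+q)u-Au\in H^{-1}(\R^n)$, where $\Delta$ acts on distributions in $\R^n$. Thus $N\phi_k=\p_\nu\phi_k$. By \eqref{form}, and since $Au=(-\Delta+q)u$ in $\Omega$,
\begin{equation}\label{N}
\|Nu\|_{H^{-1}}\le C\|Au\|,\qquad\supp Nu\subset\p\Omega\cap\supp u.
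\end{equation}

\subsection{Finite speed of propagation}
The following lemma is proved in the appendix.

\begin{lem}\label{fsp}
For $f\in L^2(\Omega)$, the support of $\cos(t\sqrt A)f$ is contained in $\{x:\dist(x,\supp f)\le|t|\}$.
\end{lem}

For a real valued $\vartheta\in C_0^\infty(-d,d)$, the function
\begin{equation}\label{g}
g_\vartheta(\omega)=\int\vartheta(t)\cos(\omega t)\,dt
\end{equation}
is in the Schwartz class. Hence $g_\vartheta(\sqrt A)$ maps $L^2(\Omega)$ into the domain of every power of $A$. By Lemma \ref{fsp}, it enlarges supports by less than $d$.

\subsection{Unique continuation in a double cone}
We write $B(z,T)$ for the open ball in $\R^n$, and $D(z,T)=\{(t,x):|t|+|x-z|<T\}$.

\begin{Thm}\label{cone}
Let $q\in L^p_{\rm loc}(\R^n)$, and let $u\in H^1_{\rm loc}(D(z,T))$ solve $(\p_t^2-\Delta+q)u=0$. If $u$ vanishes near the axis $(-T,T)\times\{z\}$, then $u=0$ in $D(z,T)$.
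\end{Thm}

\begin{proof}
Let $0<v<1$, $\delta>0$, $c<vT$ and $\Psi=|x-z|+v\sqrt{t^2+\delta^2}$. The set $\{\Psi\le c\}$ is a compact subset of $D(z,T)$. Suppose that it meets $\supp u$, and let $(t_0,x_0)$ minimize $\Psi$ on the intersection. Then $x_0\ne z$, so $|\p_t\Psi|<1=|\nabla_x\Psi|$ at this point. Theorem \ref{t3}, applied to $-\Psi$, gives a contradiction. The sets $\{\Psi\le c\}$ cover $D(z,T)$ as the parameters vary.
\end{proof}

If $\gamma=\cO\cap\p\Omega$ is admissible, we can choose a ball
\begin{equation}\label{B0}
B_0=B(z_0,T_0)\subset\cO,\qquad z_0\notin\overline\Omega,\qquad B_0\cap\Omega\ne\emptyset.
\end{equation}

\begin{cor}\label{inj}
Let $\gamma$ be admissible. If $A\phi=\lambda\phi$ and $N\phi=0$ in $\cO$, then $\phi=0$.
\end{cor}

\begin{proof}
The function $\cos(t\sqrt\lambda)\phi$ solves the wave equation over the connected set $\Omega\cup B_0$. By Theorem \ref{cone}, if $\phi$ vanishes near $z$, then it vanishes on every ball centered at $z$ and contained in this set. So the set of such $z$ is open and closed in $\Omega\cup B_0$. It contains $z_0$.
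\end{proof}

\section{Local recovery of the potential}

In Sections 3 and 4 the hypotheses of Theorem \ref{t2} are in force. We write $A_j$, $a_j$, $N_j$ for the objects associated with $(\Omega_j,q_j)$, after adding the same large constant to both potentials.

\subsection{From incomplete spectral data to a unitary equivalence}
Let $E_{j,\lambda}=\ker(A_j-\lambda)$. For $\chi\in C_0^\infty(\cO)$ put
$$e_{j,\lambda}(\chi)=\sum_{k:\,\lambda_{j,k}=\lambda}\overline{\langle N_j\phi_{j,k},\chi\rangle}\,\phi_{j,k},$$
so that
\begin{equation}\label{e}
(f,e_{j,\lambda}(\chi))=\langle N_jf,\chi\rangle,\qquad f\in E_{j,\lambda}.
\end{equation}
We first show that the missing data are redundant.

\begin{lem}\label{missing}
For all $\lambda\in\R$ and $\chi,\chi'\in C_0^\infty(\cO)$,
$$c_\lambda(\chi,\chi'):=(e_{1,\lambda}(\chi),e_{1,\lambda}(\chi'))-(e_{2,\lambda}(\chi),e_{2,\lambda}(\chi'))=0.$$
\end{lem}

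\begin{proof}
By \eqref{data}, $c_\lambda$ vanishes identically unless $\lambda=\lambda_{j,k}$ for some $j$ and some $k\in\mathcal N$. By \eqref{weyl}, the number of these exceptional values with $\sqrt\lambda\le R$ is at most $2\#(\mathcal N\cap[1,CR^n])=o(R)$.

Suppose first that $\dist(\supp\chi,\supp\chi')>2d>0$. Let $\vartheta\in C_0^\infty(-2d,2d)$ be real valued, and set
$$w_j=\sum_\lambda g_\vartheta(\sqrt\lambda)\,e_{j,\lambda}(\chi).$$
The series converges in $D(A_j)$ by \eqref{weyl} and \eqref{N}. By \eqref{e}, $(f,w_j)=\langle N_jg_\vartheta(\sqrt{A_j})f,\chi\rangle$ for all $f\in L^2(\Omega_j)$. By Lemma \ref{fsp} and \eqref{N}, this is zero when $\dist(\supp f,\supp\chi)\ge2d$. Hence $w_j$ vanishes near $\supp\chi'$, and $\langle N_jw_j,\chi'\rangle=0$. Using \eqref{e} again and subtracting, we obtain
$$\sum_\lambda g_\vartheta(\sqrt\lambda)\,c_\lambda(\chi,\chi')=0.$$
Now take $\vartheta=\vartheta_0(\cdot-t)$, where $\vartheta_0\in C_0^\infty(-d,d)$ is real and even and $|t|<d$. This gives
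$$\sum_\lambda g_{\vartheta_0}(\sqrt\lambda)\,c_\lambda(\chi,\chi')\cos(t\sqrt\lambda)=0,\qquad|t|<d,$$
with absolutely summable coefficients. By Lemma \ref{gap}, all the coefficients vanish. For any given $\lambda$ we can arrange that $g_{\vartheta_0}(\sqrt\lambda)\ne0$. Thus $c_\lambda(\chi,\chi')=0$ whenever the supports are disjoint.

Fix $\lambda$, and let $K\chi$ be the restriction to $\cO$ of $N_1e_{1,\lambda}(\chi)-N_2e_{2,\lambda}(\chi)$, so that $\langle K\chi,\chi'\rangle=c_\lambda(\chi,\chi')$. The antilinear map $K$ has finite rank, and we have shown that $\supp K\chi\subset\supp\chi$ for all $\chi$. Let $x_1,\dots,x_m$ be distinct points of $\supp K\chi$. Choose cutoffs $\zeta_i$ with disjoint supports and $\zeta_i=1$ near $x_i$. Then $K(\zeta_i\chi)=K\chi$ near $x_i$, so the $K(\zeta_i\chi)$ are linearly independent, and $m$ is at most the rank of $K$. Therefore $K\chi\in H^{-1}_{\rm loc}(\cO)$ has finite support. As $n\ge2$, it is zero.
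\end{proof}

\begin{lem}\label{U}
There is a unitary operator $U:L^2(\Omega_1)\to L^2(\Omega_2)$ such that $UA_1=A_2U$, and $N_2Uf=N_1f$ in $\cO$ for all $f\in D(A_1)$.
\end{lem}

\begin{proof}
By \eqref{e} and Corollary \ref{inj}, $e_{j,\lambda}$ maps $C_0^\infty(\cO)$ onto $E_{j,\lambda}$. By Lemma \ref{missing}, the formula $Ue_{1,\lambda}(\chi)=e_{2,\lambda}(\chi)$ defines a unitary map from $E_{1,\lambda}$ onto $E_{2,\lambda}$. For $f\in E_{1,\lambda}$ we have
$$\langle N_2Uf,\chi\rangle=(Uf,Ue_{1,\lambda}(\chi))=\langle N_1f,\chi\rangle.$$
Take the direct sum over $\lambda$ and use the bound in \eqref{N}.
\end{proof}

\subsection{Projections onto balls}
Let $U:L^2(\Omega_1)\to L^2(\Omega_2)$ be any unitary operator with $UA_1=A_2U$. We say that a ball $B=B(z,T)$ is \emph{good} for $U$ if $B\cap\Omega_1=B\cap\Omega_2$ and the following hold.
\begin{itemize}
\item[(i)] $N_2Uf=N_1f$ in $B$ for all $f\in D(A_1)$.
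\item[(ii)] There is $\epsilon>0$ such that $Uf=f$ on $B(z,\epsilon)$ for all $f\in L^2(\Omega_1)$.
\end{itemize}
These conditions pass to $U^{-1}$. They also pass to every ball $B(z',T')\subset B$ with $|z'-z|<\epsilon$.

\begin{lem}\label{proj}
If $B$ is good, then $U\I_B=\I_BU$.
\end{lem}

\begin{proof}
Let $f\in L^2(\Omega_1)$ vanish on $B=B(z,T)$. Put $f_\delta=g_\vartheta(\sqrt{A_1})f$, where $\vartheta\in C_0^\infty(-\delta,\delta)$ is non-negative with integral one. Consider
$$u_1(t)=\cos(t\sqrt{A_1})f_\delta,\qquad u_2(t)=Uu_1(t)=\cos(t\sqrt{A_2})Uf_\delta.$$
Then $u_j\in C^\infty(\R;D(A_j))$, and $(\p_t^2-\Delta+q_j)u_j=N_ju_j$ in $\R^{1+n}$.

By Lemma \ref{fsp}, $u_1$ vanishes in $D(z,T-\delta)$. By \eqref{N} and (i), so does $N_2u_2$. By (ii), $u_2$ vanishes near the axis of this double cone. Theorem \ref{cone} now shows that $Uf_\delta=u_2(0)$ vanishes on $B(z,T-\delta)$. Letting $\delta\to0$, we get $Uf=0$ on $B$.

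The same argument applies to $U^{-1}$. So $U$ maps the kernel of $\I_B$ onto the kernel of $\I_B$. Being unitary, it does the same for the orthogonal complements.
\end{proof}

\subsection{Recovery in a good ball}

\begin{Thm}\label{local}
Let $B$ be good for $U$, and put $G=B\cap\Omega_1$. Then $q_1=q_2$ in $G$. Moreover, there is a locally constant function $\omega$ on $G$, with $|\omega|=1$, such that $Uf=\omega f$ in $G$ for all $f\in L^2(\Omega_1)$.
\end{Thm}

\begin{proof}
The Borel sets $E\subset\R^n$ with $U\I_E=\I_EU$ form a $\sigma$-algebra $\mathcal M$. By Lemma \ref{proj}, it contains all balls $B(z',T')\subset B=B(z,T)$ with $z'$ near $z$.

Fix $r<T$, and choose $z_1,\dots,z_n$ close to $z$ such that the vectors $z_i-z$ form a basis. The functions $|x-z|$ and $|x-z_i|$ are then $\mathcal M$-measurable on $B(z,r)$. So are the affine functions $|x-z_i|^2-|x-z|^2$, and these form a coordinate system. Hence $\mathcal M$ contains all Borel subsets of $B(z,r)$, and therefore all those of $B$.

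Put $\omega=U\I_G$. Then $U\I_E=\omega\I_E$ for all Borel sets $E\subset G$. It follows that $|\omega|=1$ in $G$, and that $\I_GUf=U\I_Gf=\omega\I_Gf$ for all $f$.

The operator $U$ maps $H^1_0(\Omega_1)=D(A_1^{1/2})$ onto $H^1_0(\Omega_2)$, and $a_2(Uf,Ug)=a_1(f,g)$. In particular $\omega\in H^1_{\rm loc}(G)$. As $|\omega|=1$, we have $\nabla\omega=i\omega J$ with $J$ real. For real $f,g\in C_0^\infty(G)$ we obtain
$$\int(\nabla f+iJf)\cdot(\nabla g-iJg)+q_2fg=\int\nabla f\cdot\nabla g+q_1fg.$$
Taking $g=x_lf$ and the imaginary part gives $\int J_lf^2=0$ for $l=1,\dots,n$. By polarization, $J=0$. So $\omega$ is locally constant, and the identity reduces to $\int(q_1-q_2)fg=0$.
\end{proof}

\section{Global recovery}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $U$ be given by Lemma \ref{U}. The ball $B_0$ in \eqref{B0} is good for $U$: condition (ii) holds because $f$ and $Uf$ both vanish near $z_0$. By Theorem \ref{local}, after multiplying $U$ by a unimodular constant, the open set
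$$W=\{z\in\Omega_1\cap\Omega_2:\ \text{for some }\epsilon>0,\ Uf=f\text{ on }B(z,\epsilon)\text{ for all }f\}$$
is non-empty.

Let $z\in W$ and $B(z,T)\subset\Omega_1\cap\Omega_2$. This ball is good, since both sides of (i) vanish in it by \eqref{N}. The function $\omega$ of Theorem \ref{local} is constant on the ball and equals one near $z$. Hence $B(z,T)\subset W$, and $q_1=q_2$ in $B(z,T)$. It follows that $W$ is open and closed in $\Omega_1\cap\Omega_2$, and that $q_1=q_2$ in $W$. If $\Omega_1=\Omega_2$, this finishes the proof.

In general, let $f\in C_0^\infty(\Omega_1)$ be non-negative. The function $|Uf|$ is a limit in $H^1$ of non-negative functions with compact support in $\Omega_2$. Therefore $h=\min(f,|Uf|)$ belongs to $H^1_0(\Omega_1\cap\Omega_2)$. Multiplication by $\I_W$ preserves this space, because $W$ is a union of components of $\Omega_1\cap\Omega_2$. So $\I_Wf=\I_Wh\in H^1(\R^n)$.

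As $f$ is arbitrary, $\I_W\in H^1_{\rm loc}(\Omega_1)$. A Sobolev function taking only two values has zero gradient, and $\Omega_1$ is connected, so $\Omega_1\setminus W$ is a null set. By symmetry, so is $\Omega_2\setminus W$. Hence $U$ is the identity and $A_1=A_2$, which gives the remaining assertions.
\end{proof}

\section{Proof of the unique continuation theorem}

We expand the solution in Hermite functions of time. This turns $\p_t^2$ into a weighted shift on a space of sequences, which commutes with $q(x)$. Indices beyond a fixed multiple of the Carleman parameter $\tau$ contribute only exponentially small errors, so the weights of the shift can be truncated. When $n=2$ we assume, as we may, that $p<2$.

\subsection{A Carleman estimate for the Laplacian with a shift}
Fix $v\in[0,1)$, which will be the speed of the hypersurface. Choose $\theta\in(v^2,1)$ and $s>2$ such that $\kappa:=2-s\theta>0$. Writing $x=(x',x_n)$, set
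$$\delta=\kappa/16,\qquad\psi(x)=x_n+\tfrac12x_n^2-\tfrac\delta2|x'|^2.$$
Choose $r\in(0,1/4)$ so small that
\begin{equation}\label{r}
\sqrt\theta\le|\nabla\psi|^2\le2,\qquad\psi''(\nabla\psi,\nabla\psi)\ge1-\kappa/16\qquad\text{for }|x|\le r.
\end{equation}
For $\tau\ge4$ define $\tilde b_k=s\tau\sqrt{(k+1)(k+2)}$ if $k\ge0$, and $\tilde b_k=0$ if $k<0$. Let $b_k=\min(\tilde b_k,\theta\tau^2)$. Then
\begin{equation}\label{b}
|b_{k+1}-b_k|\le2s\tau,\qquad b_k^2-b_{k-2}^2\le4s\theta\tau^3+6s^2\tau^2.
\end{equation}
For the second bound, the left side is zero if $k<0$ or $\tilde b_{k-2}\ge\theta\tau^2$. Otherwise it is at most $s^2\tau^2(4k+2)$, and $s\tau(k-1)\le\theta\tau^2$.

Let $\cH=L^2(\R^n;\ell^2(\Z))$, with norm $\|\cdot\|$, and let $\cH^m=H^m(\R^n;\ell^2(\Z))$. Define $(Sw)_k=b_kw_{k+2}$ and
$$L=L_0+S,\qquad L_0=e^{\tau\psi}(-\Delta)e^{-\tau\psi}=-\Delta-\tau^2|\nabla\psi|^2+\tau(2\nabla\psi\cdot\nabla+\Delta\psi).$$

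\begin{lem}\label{L2}
For large $\tau$ and all $w\in\cH^2$ supported in $B(0,r)$,
$$\tau^{3/2}\|w\|+\tau^{1/2}\|\nabla w\|\le C\|Lw\|.$$
\end{lem}

\begin{proof}
By density we may take $w$ smooth, with finitely many non-zero components. Since $L_0$ commutes with $S^*$,
$$\|Lw\|^2\ge\|Lw\|^2-\|L^*w\|^2=\big(\|L_0w\|^2-\|L_0^*w\|^2\big)+\big(\|Sw\|^2-\|S^*w\|^2\big).$$
Let $P=-\Delta-\tau^2|\nabla\psi|^2$ and $Q=\tau(2\nabla\psi\cdot\nabla+\Delta\psi)$ be the symmetric and antisymmetric parts of $L_0$. As $\psi$ is quadratic, the first bracket equals
$$2([P,Q]w,w)=\sum_k\int8\tau\psi''(\nabla w_k,\nabla\bar w_k)+8\tau^3\psi''(\nabla\psi,\nabla\psi)|w_k|^2.$$
The second bracket equals $-\sum_k(b_k^2-b_{k-2}^2)\|w_k\|^2$. We have $8-4s\theta=4\kappa$, so \eqref{r} and \eqref{b} give, for large $\tau$,
$$\|Lw\|^2\ge3\kappa\tau^3\|w\|^2-8\delta\tau\|\nabla w\|^2.$$
Taking the real part of $(Lw,w)$ gives
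$$\|\nabla w\|^2\le\|Lw\|\|w\|+3\tau^2\|w\|^2\le4\tau^2\|w\|^2+\tau^{-2}\|Lw\|^2.$$
Since $32\delta=2\kappa$, the two inequalities imply the claim.
\end{proof}

\subsection{Adding the potential}

\begin{prop}\label{Lp}
Let $q\in L^p(\R^n)$. For $\tau\ge\tau_0(q)$ and all $w\in\cH^1$ supported in $\{|x|\le r/2\}$ with $(L+q)w\in\cH$, we have
$$\tau^{3/2}\|w\|\le C\|(L+q)w\|.$$
\end{prop}

\begin{proof}
\textbf{First step: freezing the coefficients.}
Choose a real $\chi\in C_0^\infty((-1,1)^{n+1})$ with $\sum_{\iota\in\Z^{n+1}}\chi(\cdot-\iota)^2=1$. For $\iota=(\iota',\iota'')\in\Z^n\times\Z$, put
$$\chi_\iota(x,k)=\chi(\tau^{1/2}x-\iota',\tau^{-1/2}k-\iota'').$$
This function is supported in the cell $Q_\iota=\{|\tau^{1/2}x-\iota'|_\infty\le1,\ |\tau^{-1/2}k-\iota''|\le2\}$. The cells have bounded overlap. We keep only those that meet $\{|x|\le3r/4\}$; for large $\tau$ they lie in $\{|x|<r\}$.

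For such a cell, let $a=\nabla\psi(\tau^{-1/2}\iota')$ and $b=b_{\lfloor\tau^{1/2}\iota''\rfloor}$, and define
$$(L_\iota f)_k=(-\Delta-\tau^2|a|^2+2\tau a\cdot\nabla)f_k+bf_{k+2}.$$
This is the Fourier multiplier on $\R^n\times\Z$ with symbol
$$P_\iota(\xi,\vartheta)=|\xi|^2-\tau^2|a|^2+2i\tau a\cdot\xi+be^{2i\vartheta}.$$
Let $m_\iota=(|P_\iota|^2+\tau^3)^{1/2}$. We identify symbols with the corresponding multipliers. Since $|\xi|^2\le|P_\iota|+3\tau^2$,
\begin{equation}\label{m}
m_\iota\ge\tau^{3/2},\qquad\tau+|\xi|\le C\tau^{1/4}m_\iota^{1/2}.
\end{equation}

On $Q_\iota$ we have $|\nabla\psi-a|\le C\tau^{-1/2}$ and, by \eqref{b}, $|b_k-b|\le C\tau^{3/2}$. Each $x$-derivative of $\chi_\iota$ costs a factor $\tau^{1/2}$, while $|\chi_\iota(x,k+2)-\chi_\iota(x,k)|\le C\tau^{-1/2}$. Hence the operators $R_\iota=L\chi_\iota-\chi_\iota L_\iota$ and $R_\iota'=L_\iota\chi_\iota-\chi_\iota L$ satisfy the pointwise bound
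\begin{equation}\label{R}
|(R_\iota f)_k|+|(R'_\iota f)_k|\le C\tau^{1/2}\I_{Q_\iota}\big(|\nabla f_k|+\tau|f_k|+\tau|f_{k+2}|\big).
\end{equation}

\textbf{Second step: an embedding.}
We claim that there is $\eta=\eta(\tau)$, independent of $\iota$ and tending to zero as $\tau\to\infty$, such that
\begin{equation}\label{emb}
\||q|^{1/2}f\|\le\eta\|m_\iota^{1/2}f\|,\qquad f\in\cH^1.
\end{equation}
As $q$ does not depend on $k$, it is enough to prove this for each fixed $\vartheta$. Write $\ell=\tau|a|$, $\hat a=a/|a|$ and $be^{2i\vartheta}=\ell^2(\alpha_1+i\alpha_2)$. By \eqref{r}, $\alpha_1^2+\alpha_2^2\le\theta$. In the variable $\zeta=\xi+\ell\alpha_2\hat a/2$,
$$P_\iota=|\zeta|^2-\varrho^2+(2i-\alpha_2)\,\ell\,\hat a\cdot\zeta,\qquad\varrho^2=\ell^2(1-\alpha_1-\alpha_2^2/4).$$
Here
$$2\ge1-\alpha_1-\alpha_2^2/4\ge(1-\alpha_1/2)^2-\theta/4\ge1-\sqrt\theta>0.$$
Thus $\varrho\ge1$ for large $\tau$, and $\big||\zeta|^2-\varrho^2\big|+\varrho|\hat a\cdot\zeta|\le3|P_\iota|$. Apply H\"older's inequality and Lemma \ref{ST}, after a rotation and a modulation, to $q\I_{\{|q|>\tau\}}$. For the rest of $q$ use $m_\iota\ge\tau^{3/2}$. This gives \eqref{emb} with $\eta^2=C(\|q\I_{\{|q|>\tau\}}\|_{L^p}+\tau^{-1/2})$.

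\textbf{Third step: a parametrix.}
Put $F=(L+q)w$ and $X=\||q|^{1/2}w\|$, which is finite by \eqref{form}. Define
$$g_\iota=-\chi_\iota qw,\qquad h_\iota=\bar P_\iota m_\iota^{-2}g_\iota,\qquad h=\sum_\iota\chi_\iota h_\iota.$$
The dual of \eqref{emb} gives $\|m_\iota^{-1/2}g_\iota\|\le\eta\||q|^{1/2}\chi_\iota w\|$. Hence
\begin{equation}\label{sum}
\sum_\iota\|m_\iota^{1/2}h_\iota\|^2\le\sum_\iota\|m_\iota^{-1/2}g_\iota\|^2\le\eta^2X^2.
\end{equation}
For large $\tau$, the function $h\in\cH^1$ is supported in $\{|x|\le3r/4\}$. Since $L_\iota h_\iota=g_\iota-\tau^3m_\iota^{-2}g_\iota$ and $\sum\chi_\iota g_\iota=-qw$,
$$Lh+qw=\sum_\iota\big(R_\iota h_\iota-\chi_\iota\tau^3m_\iota^{-2}g_\iota\big).$$
By \eqref{m} and \eqref{R}, the term with index $\iota$ has norm at most $C\tau^{3/4}\|m_\iota^{-1/2}g_\iota\|$, and it is supported in $Q_\iota$. Using the bounded overlap together with \eqref{m}, \eqref{emb} and \eqref{sum}, we get
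\begin{equation}\label{h}
\|Lh+qw\|+\tau^{3/2}\|h\|\le C\tau^{3/4}\eta X,\qquad\||q|^{1/2}h\|\le C\eta^2X.
\end{equation}

\textbf{Fourth step: absorption.}
The function $w'=w-h\in\cH^1$ satisfies $Lw'=F-(Lh+qw)\in\cH$. So $\Delta w'\in\cH$, and $w'\in\cH^2$. By Lemma \ref{L2} and \eqref{h},
\begin{equation}\label{w'}
\tau^{3/2}\|w'\|+\tau^{1/2}\|\nabla w'\|+\|Lw'\|\le C(\|F\|+\tau^{3/4}\eta X).
\end{equation}
By \eqref{emb} and \eqref{m},
$$\||q|^{1/2}w'\|^2=\sum_\iota\||q|^{1/2}\chi_\iota w'\|^2\le\eta^2\tau^{-3/2}\sum_\iota\big(\|L_\iota\chi_\iota w'\|^2+\tau^3\|\chi_\iota w'\|^2\big).$$
We have $L_\iota\chi_\iota w'=\chi_\iota Lw'+R_\iota'w'$. By \eqref{R}, the last sum is therefore at most a constant times the square of the left side of \eqref{w'}. Together with \eqref{h}, this yields
$$X\le C\eta\tau^{-3/4}\|F\|+C\eta^2X.$$
For large $\tau$ we deduce that $X\le C\eta\tau^{-3/4}\|F\|$. The result now follows from \eqref{h} and \eqref{w'}.
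\end{proof}

\subsection{The transform in time}
Let $\sigma=s\tau$ and $\mu=s\tau/(2(s-1))$. For a compactly supported $g\in L^1(\R)$, define the entire function $W_g$ and the sequence $\cT g$ by
$$W_g(z)=\int e^{-\mu(t-z)^2}g(t)\,dt,\qquad(\cT g)_k=\frac{W_g^{(k)}(0)}{\sqrt{k!\,\sigma^k}}\quad(k\ge0),$$
and $(\cT g)_k=0$ for $k<0$. Since $W_g$ is a convolution,
\begin{equation}\label{shift}
\cT(g'')=\tilde S\,\cT g,\qquad\text{where }(\tilde Sw)_k=\tilde b_kw_{k+2}.
\end{equation}

\begin{lem}\label{T}
If $1\le e^{2\beta}<s-1$, then, with $C$ independent of $\tau$,
$$\Big(\sum_ke^{2\beta k}|(\cT g)_k|^2\Big)^{1/2}\le C\int\exp\Big[-\frac{\tau t^2}2\Big(1-\frac{e^{2\beta}-1}s\Big)\Big]|g(t)|\,dt.$$
\end{lem}

\begin{proof}
Put $\sigma'=\sigma e^{-2\beta}>2\mu$. The powers $z^k$ are orthogonal for the measure $\frac{\sigma'}\pi e^{-\sigma'|z|^2}\,d\re z\,d\operatorname{Im}z$, with squared norms $k!/\sigma'^k$. So the left side is the $L^2$ norm of $W_g$ for this measure. A Gaussian integration shows that the squared norm of $z\mapsto e^{-\mu(t-z)^2}$ is
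$$\frac{\sigma'}{\sqrt{\sigma'^2-4\mu^2}}\exp\Big(-\frac{t^2}{1/(2\mu)+1/\sigma'}\Big),\qquad\text{where}\quad\frac1{2\mu}+\frac1{\sigma'}=\frac1\tau\Big(1+\frac{e^{2\beta}-1}s\Big).$$
Now use Minkowski's inequality and $(1+y)^{-1}\ge1-y$.
\end{proof}

\begin{lem}\label{supp}
Let $g$ be continuous with compact support, and let $d>0$. If $|\cT g|_{\ell^2}=O(e^{-\tau d^2/2})$ as $\tau\to\infty$, then $g=0$ on $(-d,d)$.
\end{lem}

\begin{proof}
For real $z$, Taylor's formula and the Cauchy--Schwarz inequality give
$$|W_g(z)|\le e^{\sigma z^2/2}|\cT g|_{\ell^2}\le C\exp\Big(-\mu\,\frac{s-1}s(d^2-sz^2)\Big).$$
On the other hand,
$$W_g(z)=\int_0^\infty e^{-\mu y}\,\frac{g(z+\sqrt y)+g(z-\sqrt y)}{2\sqrt y}\,dy.$$
By Lemma \ref{laplace} and continuity, $g(z+y)+g(z-y)=0$ whenever $sz^2+\frac s{s-1}y^2<d^2$. Taking $z=t/s$ and $y=(s-1)t/s$, we get $g(t)=-g\big(\frac{2-s}st\big)$ for $|t|<d$. In particular $g(0)=0$. As $|2-s|<s$, iteration gives $|g(t)|=|g(0)|=0$.
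\end{proof}

\subsection{Proof of Theorem \ref{t3}}
After a translation, a spatial rotation and possibly a time reversal, the point is $(v,0)$, and $d\Psi$ is there a positive multiple of $dx_n-v\,dt$, with $0\le v<1$. A dilation about this point preserves the form of the equation. So for any given $\epsilon\in(0,1/4)$ we may assume that $q\in L^p(\R^n)$, that $u$ is an $H^1$ solution in $(-4,4)\times B(0,1)$, and that
$$Y:=x_n-v(t-v)\le\epsilon\quad\text{on }\supp u.$$
The constants $c_0,c_1,c,\beta$ below depend only on $v$ and on the parameters of Section 5.1. The number $\epsilon$ will be chosen in terms of them.

Set $\Phi=\psi(x)-(t^2-v^2)/2$. A direct computation gives
$$\Phi=Y\Big(1+x_n-\frac Y2\Big)-\frac{1-v^2}2(t-v)^2-\frac\delta2|x'|^2.$$
On $\supp u\cap\{|t|\le3,\ |x|\le r\}$ we have $-5\le Y\le\epsilon$ and $\frac12\le1+x_n-Y/2\le4$. So the first term is at most $5\epsilon-|Y|/2$. Moreover $x_n^2\le10|Y|+2(t-v)^2$. Hence, on this set,
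\begin{equation}\label{Phi}
\Phi\le5\epsilon-c_0\big(|x|^2+(t-v)^2\big),\qquad c_0>0.
\end{equation}

Let $\chi_0\in C_0^\infty(-3,3)$ equal one on $[-2,2]$, and let $\chi_1\in C_0^\infty(B(0,r/2))$ equal one on $B(0,r/4)$. Put
$$\bu(x)=\cT\big(\chi_0u(\cdot,x)\big),\qquad w=e^{\tau\psi}\chi_1\bu.$$
By Lemma \ref{T}, $w\in\cH^1$. By \eqref{shift} and the equation for $u$,
\begin{equation}\label{three}
(L+q)w=e^{\tau\psi}\Big(\chi_1\cT\big([\p_t^2,\chi_0]u\big)-[\Delta,\chi_1]\bu-\chi_1(\tilde S-S)\bu\Big).
\end{equation}
The first term involves only times $|t|\ge2$, and the second only points $|x|\ge r/4$. By \eqref{Phi} and Lemma \ref{T} with $\beta=0$, both have norm at most
$$C\exp\big[\tau\big(-v^2/2+5\epsilon-c_0r^2/16\big)\big].$$

For the third term, note that $\tilde b_k\ne b_k$ only if $k+2>\theta\tau/s$, and that $\tilde b_k\le s\tau(k+2)$. Thus, for fixed small $\beta>0$ and large $\tau$, Lemma \ref{T} gives
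$$e^{\tau\psi(x)}|(\tilde S-S)\bu(x)|_{\ell^2}\le C\tau^2e^{-\tau v^2/2}\int\exp\Big[\tau\Phi+\frac\tau s\Big(\frac{e^{2\beta}-1}2\,t^2-\beta\theta\Big)\Big]|\chi_0u|\,dt.$$
Fix $\theta'\in(v^2,\theta)$ and $C'$ such that $t^2\le\theta'+C'(t-v)^2$ for all $t$. Then fix $\beta$ so small that
$$c_1:=\frac1s\Big(\beta\theta-\frac{e^{2\beta}-1}2\,\theta'\Big)>0,\qquad\frac{e^{2\beta}-1}{2s}\,C'\le c_0.$$
By \eqref{Phi}, the exponent in the integral is at most $\tau(5\epsilon-c_1)$ on the support of $\chi_0\chi_1u$.

Let $c=\frac14\min(c_1,c_0r^2/16)$, and take $\epsilon\le c/5$. The right side of \eqref{three} then has norm at most $C\tau^2e^{-\tau(v^2/2+3c)}$. Proposition \ref{Lp} gives $\|w\|\le Ce^{-\tau(v^2/2+2c)}$ for all large $\tau$. Let $B\subset B(0,r/4)$ be a ball centered at $0$ on which $\psi\ge-c$. Then
$$\|\bu\|_{L^2(B;\ell^2)}\le Ce^{-\tau d^2/2},\qquad d=\sqrt{v^2+2c}>v.$$
For $\varphi\in C_0^\infty(B)$, the function $g(t)=\chi_0(t)\int u(t,x)\varphi(x)\,dx$ belongs to $H^1(\R)$, so it is continuous, and $\cT g=\int\bu\,\varphi\,dx$. By Lemma \ref{supp}, $g=0$ on $(-d,d)$. Hence $\chi_0u$ vanishes on $(-d,d)\times B$, which is a neighborhood of $(v,0)$. \qed

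\appendix
\section{Proofs of known auxiliary results}

The first lemma is a classical property of the Laplace transform.

\begin{lem}\label{laplace}
Let $e^{-y}g\in L^1(0,\infty)$ and $d>0$. If $\int_0^\infty e^{-\tau y}g(y)\,dy=O(\tau e^{-\tau d})$ as $\tau\to+\infty$, then $g=0$ almost everywhere on $(0,d)$.
\end{lem}

\begin{proof}
For $0<d'<d$, the function $G(\tau)=\int_0^{d'}e^{\tau(d'-y)}g(y)\,dy$ is entire of exponential type. It is bounded for $\re\tau\le0$ and, by the hypothesis, on the positive axis. By the Phragm\'en--Lindel\"of principle in the two remaining quadrants, $G$ is bounded, hence constant. It tends to zero as $\tau\to-\infty$. So $G=0$, and $g=0$ on $(0,d')$.
\end{proof}

We derive finite speed of propagation from an estimate of Davies--Gaffney type; compare \cite{Si}.

\begin{proof}[Proof of Lemma \ref{fsp}]
Let $f,g\in L^2(\Omega)$ have supports at distance $d>0$. Put $\rho=\min(d,\dist(\cdot,\supp f))$ and $w=(A+\tau^2)^{-1}f$. Since $|\nabla\rho|\le1$ and $A\ge1$,
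$$\re(f,e^{2\tau\rho}w)=a_q(e^{\tau\rho}w,e^{\tau\rho}w)+\tau^2\int(1-|\nabla\rho|^2)e^{2\tau\rho}|w|^2\ge\|e^{\tau\rho}w\|^2.$$
Hence $\|e^{\tau\rho}w\|\le\|e^{\tau\rho}f\|=\|f\|$, and
$$\int_0^\infty e^{-\tau t}(\cos(t\sqrt A)f,g)\,dt=\tau(w,g)=O(\tau e^{-\tau d}).$$
By Lemma \ref{laplace}, $(\cos(t\sqrt A)f,g)=0$ for $|t|<d$.
\end{proof}

The next lemma is a simple case of the classical gap theorems; see \cite{Le}.

\begin{lem}\label{gap}
Let $\omega_i$ be distinct positive numbers with $\#\{i:\omega_i\le R\}=o(R)$, and let $\sum|c_i|<\infty$. If $\sum c_i\cos(\omega_it)$ vanishes on some interval $(-d,d)$, then all $c_i$ are zero.
\end{lem}

\begin{proof}
The function $G(\zeta)=\sum c_i\zeta/(\zeta^2+\omega_i^2)$ is meromorphic and odd. For $\re\zeta>0$ it is the Laplace transform of the given series. Therefore
$$|G(\zeta)|\le Ce^{-d|\re\zeta|}/|\re\zeta|,$$
and the mean of $\log|G|$ over $|\zeta|=R\ge1$ is at most $C-2dR/\pi$. Let $n(t)=o(t)$ be the number of poles in $|\zeta|\le t$. If $G\not\equiv0$, Jensen's formula bounds the same mean from below by $-C-\int_0^Rn(t)\,dt/t=-o(R)$. This is a contradiction for large $R$. So $G\equiv0$, and its residues $c_i/2$ vanish.
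\end{proof}

For $n\ge3$ the last lemma is due to Haberman \cite{H}. Its proof uses the Stein--Tomas theorem \cite{St}: for $d\ge2$, the map $g\mapsto\widehat{g\,d\sigma}$ is bounded from $L^2(\mathbb S^{d-1})$ to $L^{2(d+1)/(d-1)}(\R^d)$.

\begin{lem}\label{ST}
Let $p$ satisfy \eqref{p}, with $p<2$ if $n=2$, and let $p'$ be the conjugate exponent. Put $\Lambda_\varrho(\xi)=\big||\xi|^2-\varrho^2\big|+\varrho|\xi_n|$. Then
$$\|f\|_{L^{2p'}}^2\le C\int\Lambda_\varrho|\hat f|^2\,d\xi,\qquad f\in H^1(\R^n),\quad\varrho\ge1.$$
\end{lem}

\begin{proof}
Rescaling to $\varrho=1$ produces the factor $\varrho^{n/p-2}\le1$, so we consider $\Lambda=\Lambda_1$. If $n=2$, then $\Lambda^{-1}\in L^p(\R^2)$, and the Hausdorff--Young and H\"older inequalities give the result.

Let $n\ge3$, so that $2p'=2n/(n-2)$. Write $f=f_0+\sum_{j\ge2}f_j$, where $\hat f_j$ is the restriction of $\hat f$ to $\{2^{-j-1}\le\Lambda<2^{-j}\}$ for $j\ge2$. On the support of $\hat f_0$ we have $\Lambda\ge c(1+|\xi|^2)$, and the Sobolev inequality applies.

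On the support of $\hat f_j$ we have $|\xi_n|\le2^{-j}$ and $\big||\xi'|-1\big|\le2^{1-j}$. Polar coordinates in $\xi'$, the Stein--Tomas theorem with $d=n-1$ and the Cauchy--Schwarz inequality give
$$\|f_j(\cdot,x_n)\|_{L^{2p'}(\R^{n-1})}\le C2^{-j/2}\|f_j(\cdot,x_n)\|_{L^2(\R^{n-1})}.$$
The restriction on $\xi_n$ gives $\sup_{x_n}\|f_j(\cdot,x_n)\|_{L^2}\le C2^{-j/2}\|f_j\|_{L^2}$. Interpolating between $L^2$ and $L^\infty$ in $x_n$, we find
$$\|f_j\|_{L^{2p'}}\le C2^{-j/2-j/n}\|f_j\|_{L^2}\le C2^{-j/n}\|\Lambda^{1/2}\hat f\|_{L^2}.$$
Summing over $j$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BR} J. Behrndt, J. Rohleder, An inverse problem of Calder\'on type with partial data, Comm. PDE 37 (2012).
\bibitem{B} M. I. Belishev, An approach to multidimensional inverse problems for the wave equation, Dokl. Akad. Nauk SSSR 297 (1987).
\bibitem{BD} M. I. Belishev, M. N. Demchenko, Elements of noncommutative geometry in inverse problems on manifolds, J. Geom. Phys. 78 (2014).
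\bibitem{BCY} M. Bellassoued, M. Choulli, M. Yamamoto, Stability estimate for an inverse wave equation and a multidimensional Borg--Levinson theorem, J. Differential Equations 247 (2009).
\bibitem{BKMS} M. Bellassoued, Y. Kian, Y. Mannoubi, \'E. Soccorsi, Identification of unbounded electric potentials through asymptotic boundary spectral data, Res. Math. Sci. 11 (2024).
\bibitem{CT} F. J. Chung, L. Tzou, The $L^p$ Carleman estimate and a partial data inverse problem, preprint (2016).
\bibitem{DET} B. Dehman, S. Ervedoza, L. Thabouti, $L^p$ Carleman estimates for elliptic boundary value problems and applications to the quantification of unique continuation, Ann. H. Lebesgue 7 (2024).
\bibitem{FK} A. Feizmohammadi, K. Krupchyk, Inverse spectral problems with sparse data and applications to passive imaging on manifolds, arXiv:2507.22723.
\bibitem{H} B. Haberman, Uniqueness in Calder\'on's problem for conductivities with unbounded gradient, Comm. Math. Phys. 340 (2015).
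\bibitem{HL} S. Honda, J. Lu, Gel'fand's inverse problem under Ricci curvature bounds, arXiv:2602.14527.
\bibitem{I} H. Isozaki, Some remarks on the multi-dimensional Borg--Levinson theorem, J. Math. Kyoto Univ. 31 (1991).
\bibitem{JK} D. Jerison, C. E. Kenig, Unique continuation and absence of positive eigenvalues for Schr\"odinger operators, Ann. of Math. 121 (1985).
\bibitem{KK} A. Katchalov, Y. Kurylev, Multidimensional inverse problem with incomplete boundary spectral data, Comm. PDE 23 (1998).
\bibitem{KKL} A. Katchalov, Y. Kurylev, M. Lassas, \emph{Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC, 2001.
\bibitem{KRS} C. E. Kenig, A. Ruiz, C. D. Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, Duke Math. J. 55 (1987).
\bibitem{KMO} Y. Kian, M. Morancey, L. Oksanen, Application of the boundary control method to partial data Borg--Levinson inverse spectral problem, Math. Control Relat. Fields 9 (2019); arXiv:1703.08832.
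\bibitem{KT1} H. Koch, D. Tataru, Sharp counterexamples in unique continuation for second order elliptic equations, J. Reine Angew. Math. 542 (2002).
\bibitem{KT2} H. Koch, D. Tataru, Dispersive estimates for principally normal pseudodifferential operators, Comm. Pure Appl. Math. 58 (2005).
\bibitem{Le} N. Levinson, \emph{Gap and Density Theorems}, Amer. Math. Soc., 1940.
\bibitem{MM} A. Metidji, Y. Mokhtari, Simultaneous determination of an unbounded potential and a Robin coefficient from incomplete boundary spectral data, arXiv:2612.01087.
\bibitem{NSU} A. Nachman, J. Sylvester, G. Uhlmann, An $n$-dimensional Borg--Levinson theorem, Comm. Math. Phys. 115 (1988).
\bibitem{No} R. G. Novikov, Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$, Funct. Anal. Appl. 22 (1988).
\bibitem{O} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint (2026), github.com/openai/math.
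\bibitem{PS} L. P\"aiv\"arinta, V. Serov, An $n$-dimensional Borg--Levinson theorem for singular potentials, Adv. Appl. Math. 29 (2002).
\bibitem{Po} V. Pohjola, Multidimensional Borg--Levinson theorems for unbounded potentials, Asymptot. Anal. 110 (2018).
\bibitem{R} L. Robbiano, Th\'eor\`eme d'unicit\'e adapt\'e au contr\^ole des solutions des probl\`emes hyperboliques, Comm. PDE 16 (1991).
\bibitem{RZ} L. Robbiano, C. Zuily, Uniqueness in the Cauchy problem for operators with partially holomorphic coefficients, Invent. Math. 131 (1998).
\bibitem{Si} A. Sikora, Riesz transform, Gaussian bounds and the method of wave equation, Math. Z. 247 (2004).
\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton Univ. Press, 1993.
\bibitem{T} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, Comm. PDE 20 (1995).
\end{thebibliography}

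\end{document}
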